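# A short proof of the Eyring–Kramers law for the random field Curie–Weiss model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi, Bovier and Ioffe found the sharp asymptotics of the metastable exit time in the random field Curie–Weiss model with a general bounded field distribution. We give a short, self-contained proof without coarse graining, flows, barrier functions or local limit theorems. It uses an exact comparison of the Gibbs measure with product measures, the Efron–Stein inequality, one summation by parts and the two-dimensional central limit theorem. The proof also covers unbounded fields and ties between saddles or wells.

## 1. The theorem

Let $h_1,h_2,\dots$ be i.i.d. copies of a real random variable $h$, and fix $\beta>0$. For $\sigma\in\{-1,1\}^N$ put
$$
m(\sigma)=\frac1N\sum_i\sigma_i,\qquad H(\sigma)=-\frac N2m(\sigma)^2-\sum_ih_i\sigma_i,\qquad \mu(\sigma)=2^{-N}e^{-\beta H(\sigma)}.
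$$
We do not normalise $\mu$. Let $\sigma^i$ be $\sigma$ with spin $i$ flipped. The Metropolis chain moves from $\sigma$ to $\sigma^i$ with probability $N^{-1}\min\{1,\mu(\sigma^i)/\mu(\sigma)\}$, and otherwise stays put.

Let $\tau_A$ be the first positive time at which the chain is in $A$. For disjoint sets $A,B$ define
$$
\operatorname{cap}(A,B)=\sum_{\sigma\in A}\mu(\sigma)\mathbb P_\sigma(\tau_B<\tau_A),\qquad
\nu(\sigma)=\frac{\mu(\sigma)\mathbb P_\sigma(\tau_B<\tau_A)}{\operatorname{cap}(A,B)}\quad(\sigma\in A).
$$
Our capacity is the quantity $Z_{\beta,N}\operatorname{cap}$ of [1].

**The landscape.** Put
$$
G(y)=\frac{y^2}2-\frac1{\beta N}\sum_i\log\cosh\beta(y+h_i),\qquad
D(y)=1-\beta\,\mathbb E_h\big[1-\tanh^2\beta(y+h)\big].
$$
The free energy $F_{\beta,N}$ of [1] is $F(m)=\sup_y\{G(y)-\frac12(y-m)^2\}$. The maximiser satisfies $m=y-G'(y)$, which is an increasing bijection $\mathbb R\to(-1,1)$, and $F'(m)=G'(y)$. Hence $F$ and $G$ have the same local minima and maxima, with the same values there. Below, "minimum" and "maximum" mean local ones.

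As in [1, §1.1], we exclude degenerate critical points throughout:
$$
D(y)\neq0\quad\text{whenever}\quad y=\mathbb E_h\tanh\beta(y+h). \tag{ND}
$$

For a maximum $z$, let $\omega(z)$ be the unique positive solution of
$$
\mathbb E_h\left[\frac{2\beta(1-t^2)}{2+\omega(1+|t|)}\right]=1,\qquad t=\tanh\beta(z+h). \tag{1}
$$
It exists for large $N$, because the left side decreases from $1-D(z)>1$ to $0$. Define the resistance of a maximum $z$ and the weight of a minimum $x$ by
$$
R(z)=\frac{2\pi N\sqrt{|D(z)|}}{\omega(z)}\,e^{\beta NG(z)},\qquad W(x)=\frac{e^{-\beta NG(x)}}{\sqrt{D(x)}}.
$$
Let $R(x,x')$ be the sum of $R(z)$ over the maxima between $x$ and $x'$. Write $\hat x$ for a value of $m$ nearest to $x$.

Let $a$ be a minimum, and suppose that the set $M$ of strictly deeper minima is not empty. Put
$$
A=\{m=\hat a\},\qquad B=\bigcup_{b\in M}\{m=\hat b\}.
$$
Let $b_-<a<b_+$ be the nearest points of $M$ on each side of $a$. For a minimum $x$ between $a$ and $b_\pm$, put $\theta(x)=R(x,b_\pm)/R(a,b_\pm)$; in particular $\theta(a)=1$. If one side contains no point of $M$, set $b_\pm=\pm\infty$, $R(a,b_\pm)=\infty$ and $\theta=1$ on that side.

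**Theorem 1.** *Almost surely, as $N\to\infty$,*
$$
\operatorname{cap}(A,B)\sim\frac1{R(a,b_-)}+\frac1{R(a,b_+)},\qquad
\mathbb E_\nu\tau_B\sim\frac1{\operatorname{cap}(A,B)}\sum_{\text{minima }x\in(b_-,b_+)}\theta(x)W(x).
$$

Let $z^*$ be the minimax between $a$ and $M$, that is, the lower of the highest maxima separating $a$ from $M$ on the left and on the right. Say that there are *no ties* if $N|G(z)-G(z^*)|\to\infty$ and $N(G(x)-G(a))\to\infty$ for all other maxima $z$ and minima $x$ in $(b_-,b_+)$. For a double well this condition is empty. Without ties, one term dominates each sum in Theorem 1, and we obtain the following.

**Corollary 2 (the formulas of Bianchi, Bovier and Ioffe).** *Without ties, $\operatorname{cap}(A,B)\sim1/R(z^*)$ and*
$$
\mathbb E_\nu\tau_B\sim\frac{2\pi N}{\omega(z^*)}
\sqrt{\frac{\beta\,\mathbb E_h[1-\tanh^2\beta(z^*+h)]-1}{1-\beta\,\mathbb E_h[1-\tanh^2\beta(a+h)]}}\;e^{\beta N[F(z^*)-F(a)]}.
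$$

These are Theorems 1.2 and 1.3 of [1], with $m^*=a$. Two remarks on the comparison are needed.

* The constant printed in the arXiv version of [1] contains two computational slips, a factor $4$ and a sign. The appendix identifies them and confirms our constant in an exactly solvable case.
* The absence of ties is implicit in [1], whose proof works with a single saddle and assumes a gap above $F(m^*)$ in §6.1. Ties can change the prefactor. Theorem 1 gives the answer in all cases.

## 2. Previous work and what is new

For fields with finitely many values, the chain reduces exactly to a finite-dimensional one. This case was treated by Bovier, Eckhoff, Gayrard and Klein [3].

The sharp result for general bounded fields is due to Bianchi, Bovier and Ioffe [1]; see also the monograph [4]. Slowik [5] extended it to Potts spins, and [2] treats deterministic starting points and the exponential law. Schlichting and Slowik [6] gave a general reduction of mean hitting times to capacities, but refer to earlier work for the sharp capacities of this model. To my knowledge, all previous proofs of those for continuous fields follow the scheme of [1].

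The main contribution here is the proof. It replaces each stage of that scheme.

| In [1] | Here |
|---|---|
| Coarse graining into $n$ blocks, sharp large deviations, $n$-dimensional Hessians, and the limit $n\to\infty$ (§3–4) | The exact identity (5) |
| An upper bound on the capacity, and a lower bound from mesoscopic and microscopic flows with control of error propagation (§4–5) | One computation in two variables (Proposition 4) |
| Superharmonic barriers and renewal estimates (§6) | A variance bound (Lemma 3) |

The result is also more general, since it needs no boundedness or moment assumption on $h$ and allows ties.

Several ingredients are borrowed.

* Identity (5) is the Hubbard–Stratonovich transformation. It was used for functional inequalities by Bauerschmidt and Bodineau [7], and for sampling in [8].
* The error-function test function along the unstable direction is the classical one, used also in [1].
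* Computing a capacity by pairing the equilibrium potential with a test function, without flows, is the method of Lee and Seo [9] for diffusions. See also Shkolnikov [10].
* The logarithmic test function in Section 5 is a standard device from elliptic regularity. It plays the role of the capacitary estimates in [6].

What makes the pairing method work directly on the $N$-dimensional cube is Lemma 3. It controls the equilibrium potential near a saddle with no loss of powers of $N$.

## 3. Preliminaries

Almost surely, the empirical law of $h_1,\dots,h_N$ converges weakly to the law of $h$. Fix such a realisation; nothing else about the field is used. Throughout, $N$ is large, and $c,C$ are positive constants independent of $N$.

We have $|G'(y)-y|<1$, and $G''$ and $G'''$ are uniformly bounded. So $G'$ and $G''$ converge locally uniformly, with $G''\to D$. By (ND), the critical points of $G$ are eventually constant in number, converge to distinct limits, and are uniformly nondegenerate. Consequently
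$$
|G(y)-G(x)|\ge c(y-x)^2 \tag{2}
$$
if $x$ is critical and no critical point lies strictly between $x$ and $y$. Which minima belong to $M$ may depend on $N$. There are finitely many possibilities, and we treat each along its own subsequence.

### Potential theory

Let $\mathcal L$ be the transition matrix minus the identity. The Dirichlet form is a sum over the edges of the cube:
$$
\mathcal E(f,g)=-\sum_\sigma\mu\, g\,\mathcal Lf=\frac1N\sum_{\{\sigma,\sigma'\}}\min\{\mu(\sigma),\mu(\sigma')\}\,(f(\sigma)-f(\sigma'))(g(\sigma)-g(\sigma')).
$$
Write $\mathcal E(f)=\mathcal E(f,f)$.

Let $f$ be an *equilibrium potential*: $f=0$ on a set $K_0$, $f=1$ on a set $K_1$, and $\mathcal Lf=0$ elsewhere. Then $0\le f\le1$. If $g$ equals constants $g_0$ on $K_0$ and $g_1$ on $K_1$, then
$$
\mathcal E(f,g)=(g_1-g_0)\,\mathcal E(f), \tag{3}
$$
because $g-g_0-(g_1-g_0)f$ vanishes wherever $\mathcal Lf\ne0$. By Cauchy–Schwarz, $\mathcal E(f)\le\mathcal E(g)$ when $g_1-g_0=1$.

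Let $q$ be the equilibrium potential equal to $1$ on $A$ and $0$ on $B$. Then
$$
\operatorname{cap}(A,B)=\mathcal E(q),\qquad \operatorname{cap}(A,B)\,\mathbb E_\nu\tau_B=\mu(q):=\sum_\sigma\mu(\sigma)q(\sigma). \tag{4}
$$
The first identity holds because $-\mathcal Lq(\sigma)=\mathbb P_\sigma(\tau_B<\tau_A)$ on $A$. For the second, let $T(\sigma)=\mathbb E_\sigma\tau_B$ off $B$ and $T=0$ on $B$. Then $-\mathcal LT=1$ off $B$, and the identity reads $\mathcal E(q,T)=\mathcal E(T,q)$.

### Product measures

For $y\in\mathbb R$, let $P_y$ be the law of independent spins with means $t_i=\tanh\beta(y+h_i)$. Write $E_y$ for its expectation, so that $E_ym=y-G'(y)$. Completing the square gives, for every $y$ and $\sigma$,
$$
\mu(\sigma)=e^{-\beta NG(y)}\,w(\sigma)\,P_y(\sigma),\qquad w=e^{\beta N(m-y)^2/2}\ge1. \tag{5}
$$
Put
$$
s_i=1-t_i^2,\qquad \kappa_i=2(1-|t_i|)\ge s_i,\qquad \partial_if=\tfrac12\big(f|_{\sigma_i=1}-f|_{\sigma_i=-1}\big).
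$$
Since $\min\{P_y(\sigma),P_y(\sigma^i)\}=\frac14\kappa_i\,(P_y(\sigma)+P_y(\sigma^i))$, identity (5) gives
$$
Ne^{\beta NG(y)}\mathcal E(f,g)=\sum_i\kappa_i\,E_y[w_i\,\partial_if\,\partial_ig], \tag{6}
$$
where $w_i(\sigma)=w_i(\sigma^i)$ is a number between $w(\sigma)$ and $w(\sigma^i)$ that does not depend on $f,g$. Define
$$
J_y(f)=Ne^{\beta NG(y)}\mathcal E(f).
$$

**Lemma 3.** *For every function $f$ and every $y\in\mathbb R$:*

(a) $\operatorname{Var}_yf\le J_y(f)$.

(b) $\big|\frac d{dy}E_yf\big|\le\beta\sqrt{NJ_y(f)}$.

(c) *If $x$ is a critical point and $f$ equals a constant $f_0$ on $\{m\ge\hat x\}$ or on $\{m\le\hat x\}$, then $(E_xf-f_0)^2\le3J_x(f)$.*

*Proof.* (a) Expanding $f$ in the orthonormal basis $\prod_{i\in S}(\sigma_i-t_i)/\sqrt{s_i}$ gives the Efron–Stein inequality $\operatorname{Var}_yf\le\sum_is_iE_y(\partial_if)^2$. Now use (6), $s_i\le\kappa_i$ and $w_i\ge1$.

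(b) The derivative is $\beta\operatorname{Cov}_y(f,\sum_i\sigma_i)$, and $\operatorname{Var}_y\sum_i\sigma_i\le N$. Apply Cauchy–Schwarz and (a).

(c) We have $E_xm=x$, and $N\operatorname{Var}_xm$ has a positive limit. By the central limit theorem, both sets have $P_x$-probability at least $1/3$. Hence $\operatorname{Var}_xf\ge\frac13(E_xf-f_0)^2$. ∎

## 4. Ohm's law at a saddle

In this section $a<b$ are any two minima. Let $f$ be the equilibrium potential equal to $0$ on $\{m\le\hat a\}$ and to $1$ on $\{m\ge\hat b\}$. Put $u(y)=E_yf$.

**Proposition 4.** *Let $z\in(a,b)$ be a maximum, with neighbouring minima $x_-<z<x_+$. Then $J_z(f)\le C$ and*
$$
u(x_+)-u(x_-)=R(z)\,\mathcal E(f)+o(1).
$$

*Proof.* Take $y=z$ in (5) and (6), and write $E=E_z$ and $J=J_z(f)$. Since $z$ is critical,
$$
X:=\sqrt N(m-z)=N^{-1/2}\sum_i(\sigma_i-t_i),\qquad w=e^{\beta X^2/2}.
$$
We use a cutoff parameter $L\ge1$. Write $\approx$ when the difference of two quantities tends to zero as first $N\to\infty$ (in the sense of $\limsup$) and then $L\to\infty$. Terms $O(\cdot)$ and $o(1)$ may depend on $L$, but the constants $c,C$ do not.

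**Step 1. A rough bound.** The function $g=\min\{1,\max\{X,0\}\}$ has the same boundary values as $f$. Also $|\partial_ig|\le N^{-1/2}$, and $\partial_ig=0$ unless $|X|\le2$. So (6) gives $J\le J_z(g)\le C$.

Since $J_y(f)=Je^{\beta N(G(y)-G(z))}$, Lemma 3(b) and (2) give $|u'(y)|\le C\sqrt N e^{-cN(y-z)^2}$ on $[x_-,x_+]$. Hence
$$
u(y_\pm)\approx u(x_\pm),\qquad\text{where } y_\pm=z\pm L/\sqrt N. \tag{7}
$$

**Step 2. The unstable coordinate.** Write $\langle\cdot\rangle$ for the average over $i$. Put
$$
\lambda_i=\frac{\kappa_i}{s_i}=\frac2{1+|t_i|}\in[1,2],\qquad d=\beta\langle s\rangle-1=-G''(z).
$$
Let $\omega>0$ solve $\beta\langle\kappa/(\lambda+\omega)\rangle=1$. This is (1) for the empirical law of the field, so $\omega=\omega(z)+o(1)$. Define
$$
v_i=\frac{\beta\omega k}{\lambda_i+\omega},\qquad Y=N^{-1/2}\sum_iv_i(\sigma_i-t_i),
$$
with $k>0$ chosen so that $\langle\kappa v^2\rangle=\omega$. The numbers $d,\omega,k$ have positive finite limits, and the $v_i$ are uniformly bounded. By construction,
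$$
\lambda_iv_i=\omega(\beta k-v_i),\qquad\langle\kappa v\rangle=\omega k,\qquad\langle\kappa v^2\rangle=\omega. \tag{8}
$$
Multiply the first identity by $s_i$, respectively by $s_iv_i$, and average. This gives $\langle sv\rangle=kd$ and $1+\langle sv^2\rangle=\beta k^2d$. Thus
$$
EX^2=(1+d)/\beta,\qquad EXY=kd,\qquad 1+EY^2=\beta k^2d. \tag{9}
$$
For a fixed smooth function $\Gamma(X,Y)$ with bounded second derivatives, Taylor's formula gives, uniformly in $i$ and $\sigma$,
$$
\sqrt N\,\partial_i\Gamma=\Gamma_X+v_i\Gamma_Y+O(N^{-1/2}). \tag{10}
$$

**Step 3. Two Gaussian integrals.** Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $[-L,L]$, $\chi=0$ off $[-L-1,L+1]$, and $|\chi'|\le2$. Put $S_\pm=\{L\le\pm X\le L+1\}$. We claim that
$$
E[w\chi'(X)\varphi(Y);S_\pm]=\mp\frac1{2\pi k\sqrt d}+o(1),\qquad
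E[w\,\Phi(\mp Y);S_\pm]\le\frac CL+o(1). \tag{11}
$$

The pair $(X,Y)$ is a sum of independent centred vectors of size $O(N^{-1/2})$. The integrands are bounded, and continuous off the lines $|X|\in\{L,L+1\}$. By the central limit theorem, we may therefore replace $(X,Y)$ by its Gaussian limit, and $k,d$ by their limits.

Let $V=Y+Z$, with $Z$ an independent standard normal variable. By (9), the covariance matrix of $(X,V)$ has determinant $k^2d$, and the density $\rho$ of $(X,V)$ satisfies
$$
e^{\beta x^2/2}\rho(x,r)=\frac1{2\pi k\sqrt d}\exp\Big(\frac{xr}k-\frac{(1+d)r^2}{2\beta k^2d}\Big).
$$
Given $(X,Y)$, the density of $V$ at $0$ is $\varphi(Y)$. So the first claim follows by setting $r=0$ and integrating $\chi'$.

Given $(X,Y)$, the probability that $V<0$ is $\Phi(-Y)$. So the second claim on $S_+$ follows from $\int_{-\infty}^0e^{xr/k}dr=k/x\le k/L$. The case of $S_-$ is symmetric.

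**Step 4. Pairing with a test function.** Now take
$$
g=\chi(X)\Phi(Y)+(1-\chi(X))\mathbf 1_{X>0},\qquad \Psi=e^{\beta X^2/2}\chi(X)\varphi(Y).
$$
Both are smooth functions of $(X,Y)$ with bounded derivatives. As $g$ has the same boundary values as $f$, (3) and (6) give
$$
J=\sum_i\kappa_iE[w_i\,\partial_if\,\partial_ig].
$$
Off the set $U=\{|X|\le L+2\}$, both $\partial_ig$ and $\Psi(\sigma^i)$ vanish. On $U$ we have $w_i=w\,(1+O(N^{-1/2}))$ and $\Psi(\sigma^i)=\Psi(\sigma)+O(N^{-1/2})$. So (10) yields
$$
\sqrt N\,w_i\,\partial_ig=v_i\Psi(\sigma^i)+w\,\big(\eta+O(N^{-1/2})\big)\mathbf 1_U,\qquad
\eta=\chi'(X)\big(\Phi(Y)-\mathbf 1_{X>0}\big).
$$
By Cauchy–Schwarz, the contribution of the last term to $J$ is at most, in absolute value,
$$
C\Big(\sum_i\kappa_iE[w(\partial_if)^2;U]\Big)^{1/2}\Big(E[w\eta^2]+o(1)\Big)^{1/2}.
$$
The first bracket is at most $2J\le C$, by (6). The second is $\approx0$ by (11), because $\eta^2\le4\Phi(\mp Y)$ on $S_\pm$ and $\eta=0$ elsewhere. Therefore
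$$
J\approx N^{-1/2}\sum_i\kappa_iv_i\,E[\Psi(\sigma^i)\,\partial_if]. \tag{12}
$$

**Step 5. Summation by parts.** Every function $\psi$ satisfies $E[\partial_i\psi]=E[(\sigma_i-t_i)\psi]/s_i$. Also $\partial_i(f\Psi)=\Psi(\sigma^i)\partial_if+f\,\partial_i\Psi$. Hence
$$
\kappa_iE[\Psi(\sigma^i)\partial_if]=E\big[f\,\big(\lambda_i(\sigma_i-t_i)\Psi-\kappa_i\partial_i\Psi\big)\big].
$$
Multiply by $N^{-1/2}v_i$ and sum over $i$. By (8), (10) and $0\le f\le1$, the right side of (12) equals
$$
\omega\,E\big[f\,\big((\beta kX-Y)\Psi-k\Psi_X-\Psi_Y\big)\big]+O(N^{-1/2}).
$$
But $\Psi_X=\beta X\Psi+w\chi'(X)\varphi(Y)$ and $\Psi_Y=-Y\Psi$. Everything cancels except the cutoff term:
$$
J\approx-\omega k\,E[f\,w\,\chi'(X)\varphi(Y)]. \tag{13}
$$

**Step 6. Replacing $f$ by a constant on each strip.** On $S_\pm$ we have $|m-y_\pm|\le N^{-1/2}$. Comparing (5) at $z$ and at $y_\pm$ shows that
$$
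wP_z\le e^{\beta/2}e^{\beta N(G(z)-G(y_\pm))}P_{y_\pm}\quad\text{on }S_\pm.
$$
So Lemma 3(a) gives
$$
E[w\,(f-u(y_\pm))^2;S_\pm]\le e^{\beta/2}J\le C.
$$
Moreover $E[w\varphi(Y)^2;S_\pm]\approx0$ by (11), since $\varphi(r)^2\le C\Phi(-|r|)$ for all $r$. By Cauchy–Schwarz, we may therefore replace $f$ by $u(y_\pm)$ on $S_\pm$ in (13). Then (11) and (7) give
$$
J\approx\frac{\omega}{2\pi\sqrt d}\,\big(u(x_+)-u(x_-)\big).
$$
Neither side depends on $L$, so their difference is $o(1)$. Since $\omega=\omega(z)+o(1)$ and $d=|D(z)|+o(1)$, this proves the proposition. ∎

**Resistances in series.** Each minimum $x\in[a,b]$ is adjacent to a maximum $z\in(a,b)$. By (2) and $J_z(f)\le C$, we have $J_y(f)\le Ce^{-cN}$ for $|y-x|\le N^{-1/3}$. Lemma 3(b) gives $u(y)=u(x)+o(1)$ for these $y$. Lemma 3(c) gives $u(a)\to0$ and $u(b)\to1$.

Summing Proposition 4 over the maxima in $(a,b)$, and then over those in $(a,x)$, we obtain
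$$
\mathcal E(f)\sim\frac1{R(a,b)},\qquad
E_yf=\frac{R(a,x)}{R(a,b)}+o(1)\quad\text{for }|y-x|\le N^{-1/3}. \tag{14}
$$
The mirror statements for $b<a$ follow by reversing all spins and fields.

## 5. Proof of Theorem 1

**The capacity.** Let $f_\pm$ be the potential of Section 4 for the pair $a,b_\pm$, vanishing on the side of $a$. Put $f_\pm=0$ if $b_\pm$ is infinite. The magnetisation moves between neighbouring values, so $q=1-f_--f_+$, and no edge has a nonzero increment of both $f_-$ and $f_+$. Hence
$$
\operatorname{cap}(A,B)=\mathcal E(f_-)+\mathcal E(f_+),
$$
and (14) gives the first assertion.

By (4), it remains to show that $\mu(q)\sim\sum_x\theta(x)W(x)$. By (5),
$$
I(y):=e^{-\beta NG(y)}E_yq=\sum_\sigma\mu(\sigma)q(\sigma)e^{-\beta N(m-y)^2/2},
\qquad\text{so}\qquad
\mu(q)=\sqrt{\frac{\beta N}{2\pi}}\int_{\mathbb R}I(y)\,dy. \tag{15}
$$
Let $z_\pm$ be the maximum adjacent to $b_\pm$ on the side of $a$, with $z_\pm=\pm\infty$ if $b_\pm$ is infinite.

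**The main part of the integral.** The maxima cut $(z_-,z_+)$ into intervals, one for each minimum $x\in(b_-,b_+)$. For $|y-x|\le N^{-1/3}$ we have $E_yq=\theta(x)+o(1)$. Indeed, (14) applies to the potential on the side of $x$, and to both potentials if $x=a$. If $x\ne a$, the other potential has expectation $o(1)$ by Chebyshev's inequality, since $E_ym=x+o(1)$ and $\operatorname{Var}_ym\le1/N$.

Substitute $y=x+r/\sqrt N$ and use dominated convergence, justified by (2). The interval around $x$ then contributes $W(x)(\theta(x)+o(1))$ to $\mu(q)$. As $x\notin M$, we have $W(x)\le CW(a)$. So the total error is $o(W(a))$, which is negligible because $\theta(a)=1$.

**The deeper wells.** We show that $[z_+,\infty)$ contributes $o(W(a))$; the other side is symmetric. Write $z,b,f$ for $z_+,b_+,f_+$, and put
$$
\varepsilon=e^{-\beta N(G(z)-G(b))},\qquad\psi=\sqrt{1-f+\varepsilon}.
$$
Then $q\le\psi^2$, and $\psi=\sqrt\varepsilon$ on $\{m\ge\hat b\}$.

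For $r,r'>0$, Cauchy–Schwarz gives $(\sqrt r-\sqrt{r'})^2\le\frac14(r-r')(\log r-\log r')$. Together with (3), this yields
$$
\mathcal E(\psi)\le\tfrac14\,\mathcal E\big(f,-\log(1-f+\varepsilon)\big)=\tfrac14\log(1+1/\varepsilon)\,\mathcal E(f)\le CN\,\mathcal E(f).
$$
Thus $J_z(\psi)\le CN$, by Proposition 4.

On $[z,b]$ the function $G$ decreases, and hence so does $y\mapsto J_y(\psi)$. For $y\in[z,b]$, Lemma 3(c) at $b$ and Lemma 3(b) on $[y,b]$ therefore give $E_y\psi\le\sqrt\varepsilon+C\sqrt{NJ_y(\psi)}$. Adding the variance, bounded by Lemma 3(a), we get
$$
E_yq\le E_y\psi^2\le2\varepsilon+CNJ_y(\psi).
$$
Since $G(y)\ge G(b)$, it follows that
$$
I(y)\le CN^2e^{-\beta NG(z)}\qquad(z\le y\le b).
$$
For $y\ge b$, the sum in (15) gives $I(y)\le I(b)e^{-\beta N(y-b)^2/2}$, because $m\le b$ wherever $q\ne0$.

Hence $[z,\infty)$ contributes at most $CN^{5/2}e^{-\beta NG(z)}$ to $\mu(q)$. The minimum just to the left of $z$ is not in $M$, so (2) gives $G(z)\ge G(a)+c$. The contribution is therefore $o(W(a))$, and Theorem 1 is proved. ∎

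## Appendix. The constant in [1]

This appendix is not used in the proof. It refers to the arXiv version of [1], and I claim no priority for the corrections.

That version has $\beta|\bar\gamma_1|$ in place of our $\omega(z^*)$, where $\bar\gamma_1$ is the negative solution of
$$
\mathbb E_h\left[\frac{(1-t)\,p}{\frac{p}{\beta(1+t)}-2\gamma}\right]=1,\qquad t=\tanh\beta(z^*+h),\quad p=e^{-2\beta[z^*+h]_+}.
$$
There are two differences.

1. The factor $p$ stands for the acceptance probability of a flip from $-1$ to $+1$, which is in fact $e^{-2\beta[-(z^*+h)]_+}$. With this sign, $(1-t)p=1-|t|$, and the equation becomes exactly (1) with $\omega=4\beta|\gamma|$.
2. The remaining factor $4$ arises in [1, §4.3]. The increment of the test function is computed there with step $1/N$, although the lattice step is $2/N$.

As an independent check, take $\beta>1$ and a small constant field $h>0$. Then $m$ is a birth–death chain. Its free energy has a single maximum $z<0$, and $t=z$. Put $d=\beta(1-z^2)-1$, so that $\beta|F''(z)|=d/(1-z^2)$.

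By Stirling's formula, the conductance of the edge $\{m,m+2/N\}$ for $m=z+o(1)$ is asymptotic to
$$
\frac{1-|z|}2\sqrt{\frac2{\pi N(1-z^2)}}\;e^{-\beta NF(m)}.
$$
Summing the reciprocals over the lattice of mesh $2/N$ gives
$$
\frac1{\operatorname{cap}(A,B)}\sim\frac{\pi N(1+|z|)}{\sqrt d}\,e^{\beta NF(z)}.
$$
This equals $R(z)$, since (1) gives $\omega=2d/(1+|z|)$. The printed formula would give $4(1-|z|)$ in place of $1+|z|$, so both corrections are necessary.

## References

[1] A. Bianchi, A. Bovier, D. Ioffe, *Sharp asymptotics for metastability in the random field Curie–Weiss model*, Electron. J. Probab. 14 (2009), 1541–1603; arXiv:0806.4478. Numbering follows the arXiv version.

[2] A. Bianchi, A. Bovier, D. Ioffe, *Pointwise estimates and exponential laws in metastable systems via coupling methods*, Ann. Probab. 40 (2012), 339–371.

[3] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability in stochastic dynamics of disordered mean-field models*, Probab. Theory Related Fields 119 (2001), 99–161.

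[4] A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Grundlehren der mathematischen Wissenschaften 351, Springer, 2015.

[5] M. Slowik, *Contributions to the potential theoretic approach to metastability with applications to the random field Curie–Weiss–Potts model*, PhD thesis, 2012.

[6] A. Schlichting, M. Slowik, *Poincaré and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities*, Ann. Appl. Probab. 29 (2019); arXiv:1705.05135.

[7] R. Bauerschmidt, T. Bodineau, *A very simple proof of the LSI for high temperature spin systems*, J. Funct. Anal. 276 (2019), 2582–2588.

[8] F. Koehler, H. Lee, A. Risteski, *Sampling approximately low-rank Ising models: MCMC meets variational methods*, arXiv:2202.08907.

[9] J. Lee, I. Seo, *Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring–Kramers formula*, arXiv:2008.08291.

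[10] M. Shkolnikov, *Metastability in the generalized Hopfield model with finitely many patterns*, arXiv:0903.3050.
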